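\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumitem}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DF}{\mathcal{D}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\acc}{\rightsquigarrow}

\title{Balance and congruence\\ in the cuts of locally finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite graph of large enough edge-connectivity can be oriented so that, in each of its cuts, the numbers of edges in the two directions agree modulo~$3$. Compactness extends this to the finite cuts of an infinite graph. We show that for every $\ell$ there is an $\ell$-connected locally finite graph in which every such orientation has an infinite directed cut. Thus the weak $3$-flow theorem, in its modular form, is false for infinite graphs.

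It becomes true, with edge-connectivity~$7$, for locally finite graphs with countably many ends. In these graphs, any orientation that sends a fixed positive fraction of each finite cut in either direction can be repaired on all the infinite cuts, without changing the net flow through any finite cut.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected locally finite graph, possibly with parallel edges. For $X\sub V$ we write $\delta(X)$ for the cut consisting of the edges between $X$ and $V\sm X$. Given an orientation of~$G$, call a finite cut \emph{balanced modulo~$q$} if the numbers of its edges in the two directions are congruent modulo~$q$. Call it \emph{$\alpha$-balanced} if each direction gets at least an $\alpha$-fraction of its edges. For an infinite cut, both terms mean that it has infinitely many edges in each direction. Undefined terms are as in~\cite{Book}.

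Thomassen's weak $3$-flow theorem~\cite{T12} says that every finite $8$-edge-connected graph has an orientation whose cuts are all balanced modulo~$3$. Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ} reduced $8$ to~$6$, and showed that edge-connectivity $3q-3$ suffices for any odd modulus~$q$. A finite graph has such an orientation modulo~$3$ if and only if it has one whose cuts are all $\frac13$-balanced, since both mean that it has a nowhere-zero $3$-flow. So the theorem has a \emph{modular form} and a \emph{ratio form}.

The problem of extending these flow theorems to all the cuts of an infinite graph goes back to Thomassen~\cite{T16}, who pointed out that only the infinite cuts cause difficulty. If $G$ has no odd cut there is no problem: by a theorem of Nash-Williams~\cite{NW} it decomposes into finite cycles, which can be oriented one by one. Infinite cuts are also the obstacle in extending Nash-Williams's orientation theorem. For this see~\cite{T16}, Assem, Koloschin and Pitz~\cite{AKP} for graphs with countably many ends, and the recent work of Assem, Mahmoud and Miraftab~\cite{AMM}. That theorem asks only for $k$ edges in each direction, and prescribes neither residues nor ratios. Our aim is to decide the modular form.

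The finite cuts are easily dealt with. We use the following consequence of Jafari's modular Nash-Williams theorem \cite[Theorem~1]{Jafari}:
\begin{equation}\tag{J}\label{J}
\begin{minipage}[c]{0.85\textwidth}\em
Let $Q\ge3$ be odd, let $H$ be a finite $2Q$-edge-connected multigraph, and let $\pi\colon V(H)\to\Z$ satisfy $\sum_v\pi(v)\equiv|E(H)|\pmod Q$. Then $H$ has an orientation in which every vertex $v$ has out-degree $\pi(v)$ modulo~$Q$.
\end{minipage}
\end{equation}

\begin{prop}\label{prop:finite}
Let $q\ge3$ be odd. If $G$ is $(2q+1)$-edge-connected, it has an orientation in which every finite cut is balanced modulo~$q$ and $\frac1{4q+3}$-balanced.
\end{prop}

\begin{proof}
Assume first that $G$ is finite. Put $k:=2q+1$ and $N:=2k+1=4q+3$. Choose integers $\pi(v)$ with $2\pi(v)\equiv d(v)\pmod q$. Then $\sum_v\pi(v)\equiv|E|\pmod q$, as $q$ is odd.

Replace each edge by $N-2$ parallel copies. The resulting graph has edge-connectivity at least $(2k-1)k>2Nq$. By~\eqref{J} with $Q=Nq$, it has an orientation with out-degrees $N\pi(v)-d(v)$ modulo~$Nq$. Now add two more copies of each edge of~$G$, one in each direction. The out-degrees become $Np(v)$ for integers $p(v)\equiv\pi(v)\pmod q$. Counting the arcs that leave a set $X\sub V$ gives
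\[
\sum_{v\in X}p(v)-|E(G[X])|\ \ge\ |\delta(X)|/N ,
\]
with equality for $X=V$. By Hakimi's theorem~\cite{Hakimi}, the non-negativity of the left-hand side for all~$X$, together with its vanishing for $X=V$, implies that $G$ has an orientation with out-degrees $p(v)$. The left-hand side is then the number of edges leaving~$X$, so every cut is $\frac1N$-balanced. Every cut is balanced modulo~$q$, since $2p(v)\equiv d(v)\pmod q$ for all~$v$.

If $G$ is infinite, let $S_1\sub S_2\sub\dots$ be finite sets with union~$V$. Let $G_n$ be the finite graph obtained by contracting each component of $G-S_n$ to a vertex and deleting loops. Orient each $G_n$ as above, and pass to a subsequence along which the direction of each edge is eventually constant. Every finite cut of $G$ is a cut of $G_n$ for all large~$n$, so the limit is as desired.
\end{proof}

When the infinite cuts are included, no connectivity is enough:

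\begin{theo}\label{thm:counter}
For every $\ell$ there is an $\ell$-connected simple graph $G$ of bounded degree with the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
\item For every $q\ge2$, every orientation of $G$ whose finite cuts are balanced modulo~$q$ has an infinite cut whose edges all have the same direction.
\item For every vertex $r$ and any three spanning trees of~$G$ there is a vertex~$v$, not adjacent to~$r$, such that two of the three $v$--$r$ paths in these trees share an edge.
\end{enumerate}
\end{theo}

By~(i), the modular form of the weak $3$-flow theorem fails for infinite graphs, as do its analogues for all other odd moduli. Moreover, the orientations in~(i) are never strongly connected, so Jafari's theorem has no infinite version either.

Statement~(ii) is a by-product. Every finite $3$-connected graph has three \emph{independent} spanning trees at any root~$r$, that is, trees whose $v$--$r$ paths are internally disjoint for each~$v$~\cite{ZI}. Monteiro~\cite{Monteiro} proved this for locally finite $3$-connected chordal graphs, with end-faithful trees, and asked about the locally finite case in general \cite[Question~4.8]{Monteiro}. By~(ii) the answer is negative, whether or not the trees are required to be end-faithful.

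The graphs in Theorem~\ref{thm:counter} are a variant of those of Aharoni and Thomassen~\cite{AT}, from whom we take the idea of attaching a new piece along every long path. They have uncountably many ends. This cannot be avoided:

\begin{theo}\label{thm:flows}
Let $G$ be a locally finite graph with at most countably many ends.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $q\ge3$ is odd and $G$ is $(2q+1)$-edge-connected, then $G$ has an orientation in which every cut is balanced modulo~$q$.
\item If $G$ is $2$-, $4$- or $6$-edge-connected, it has an orientation in which every cut is $\frac16$-, $\frac14$- or $\frac13$-balanced, respectively.
\end{enumerate}
\end{theo}

The constants in~(ii) are those of the finite flow theorems. We do not decide whether (ii) holds when there are uncountably many ends. Readers who prefer not to rely on the preprint~\cite{Jafari} may use~\cite{LTWZ}, which gives~\eqref{J} with $3Q$ in place of~$2Q$. The same proofs, with $k=3q+1$, then give~(i) for $(3q+1)$-edge-connected graphs.

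Theorem~\ref{thm:flows} follows from a result that makes no mention of residues or edge-connectivity. Call two orientations \emph{equivalent} if, for every $X\sub V$ with $\delta(X)$ finite, the same number of edges leave~$X$ in both.

\begin{theo}\label{thm:transfer}
Let $G$ be a connected locally finite graph with at most countably many ends, and let $\alpha>0$. Every orientation of $G$ whose finite cuts are $\alpha$-balanced is equivalent to one in which every infinite cut has infinitely many edges in each direction.
\end{theo}

Neither hypothesis can be dropped. For the number of ends, this follows from Proposition~\ref{prop:finite} and Theorem~\ref{thm:counter}. For~$\alpha$, take the ladder with sides $u_0u_1\dots$ and $v_0v_1\dots$, oriented by $u_i\to u_{i+1}$ and $v_{i+1}\to v_i$ for all~$i$, by $v_0\to u_0$, and by $u_i\to v_i$ for $i\ge1$. This orientation is strongly connected. But only one edge enters $\{u_0,\dots,u_n\}$, for each~$n$, so in any equivalent orientation at most one rung points towards the~$u_i$.

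Our approach to Theorem~\ref{thm:transfer} has a parallel in the paper of Diestel and Pott~\cite{DP} on orthogonality to bonds. They show that connections between vertices close to an end do not depend on any fixed finite set \cite[Lemmas~5 and~6]{DP}. They use this to reroute rays again and again, freezing a larger finite set each time, so that the limit handles an infinite cut. We also reroute and freeze, but with orientations. By passing from cuts to bonds, we show that freezing finitely many edges determines the direction of only finitely many others. The rerouting then consists in reversing minimal circulations. Countability of the end space has been used against the examples of~\cite{AT} before, by Lehner~\cite{Lehner}; here it enters through the existence of isolated points.

Paths are always finite. A set $X\sub V$ is \emph{clopen} if $\delta(X)$ is finite; these sets form a Boolean algebra. An end \emph{lives in} a clopen set $X$ if its rays have tails in~$X$. The sets of ends living in the various clopen sets are compact, and they form a basis of the end space, which is compact and Hausdorff. A clopen set in which no end lives is finite. We keep the notation $S_n$ and $G_n$ from the proof of Proposition~\ref{prop:finite}. A \emph{limit} of a sequence of subsets of $E$ is the pointwise limit of a convergent subsequence.

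\section{Finding bonds, circulations and paths}\label{sec:tools}

In this section $G$ is connected and locally finite, with any number of ends. We fix $\alpha>0$ and an equivalence class $\DF$ of orientations whose finite cuts are $\alpha$-balanced. For $D\in\DF$ and a finite set $F\sub E$, let $\DF(D,F)$ be the set of orientations in $\DF$ that agree with $D$ on~$F$. By the definition of equivalence,
\begin{equation}\label{eq:count}
\begin{minipage}[c]{0.85\textwidth}\em
for each clopen set $X$, the number of edges outside $F$ that leave $X$ is the same in all the orientations in $\DF(D,F)$.
\end{minipage}
\end{equation}

An edge $e\notin F$ is \emph{forced by~$F$} in~$D$ if $e\in\delta(X)$ for some clopen set~$X$ such that every edge leaving $X$ lies in~$F$. By~\eqref{eq:count}, the forced edges and their directions are the same throughout $\DF(D,F)$.

A set $C\sub E$ is a \emph{circulation} of~$D$ if every clopen set is left by as many edges of $C$ as enter it. Reversing the edges of a circulation yields an equivalent orientation.

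\begin{lem}\label{lem:forced}
Let $D\in\DF$, and let $F\sub E$ be finite.
\begin{enumerate}[label=\emph{(\roman*)}]
\item Only finitely many edges are forced by~$F$.
\item If $e\notin F$ is not forced by~$F$, then $E\sm F$ contains a circulation that is $\sub$-minimal among the circulations containing~$e$.
\end{enumerate}
\end{lem}

\begin{proof}
We recall from~\cite{TW} that, for every~$m$, an edge $f$ of a connected graph lies in only finitely many bonds of size at most~$m$. This follows by induction on~$m$. If $f$ is a bridge, the only such bond is~$\{f\}$. Otherwise fix a path $P$ between the endvertices of $f$ in $G-f$. Then every bond $B\ni f$ gives a smaller bond $B\sm\{f\}$ of $G-f$ that contains an edge of~$P$.

For~(i), let $e$ be forced, with $X$ as in the definition. Then $e$ is directed from some $b\notin X$ to some $a\in X$. Let $K$ be the component of $G[X]$ containing~$a$, and let $L$ be the component of $G-K$ containing~$b$. The $K$--$L$ edges form a bond $B$ of $G$ with $e\in B\sub\delta(X)$. At least $\alpha|B|>0$ of its edges are directed from $K$ to~$L$. These leave~$X$, so they lie in~$F$. Hence $B$ meets $F$ and $|B|\le|F|/\alpha$. There are only finitely many such bonds, which proves~(i).

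For~(ii), let $e$ be directed from $b$ to~$a$, and let $n$ be so large that $a,b\in S_n$. Consider the vertices reachable from $a$ by a directed path in $G_n-F$. They correspond to a clopen set that is left only by edges of~$F$. As $e$ is not forced, this set contains~$b$. So $e$ lies on a directed cycle $C_n$ of $G_n-F$. Every finite cut of $G$ is a cut of $G_n$ for all large~$n$, so any limit of the sets $E(C_n)$ is a circulation in $E\sm F$ containing~$e$. The intersection of a chain of circulations is a circulation, since it agrees on each finite cut with a member of the chain. Zorn's lemma now gives a minimal one.
\end{proof}

Given an orientation and a set $H\sub E$, we write \emph{$x\acc y$ in~$H$} if every clopen set that contains $x$ but not~$y$ is left by an edge of~$H$. For a clopen set $W$ and $x,y\in W$, we write \emph{$x\acc y$ in~$D[W]$} if this holds for $H=E(G[W])$, oriented as in~$D$. Applying~\eqref{eq:count} to the sets $X\cap W$, we see that
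\begin{equation}\label{eq:invariant}
\begin{minipage}[c]{0.85\textwidth}\em
if $x\acc y$ in $D[W]$ and $D'\in\DF(D,\delta(W))$, then $x\acc y$ in $D'[W]$.
\end{minipage}
\end{equation}

The next lemma expresses, in terms of cuts, that a minimal circulation passes through each end at most once. We write $C-U$ for the set of edges of $C$ with no endvertex in~$U$.

\begin{lem}\label{lem:once}
Let $e$ be directed from $b$ to~$a$, and let $C$ be minimal among the circulations containing~$e$. Let $c$ be a vertex incident with an edge of~$C$, and let $\omega$ be an end. Then $\omega$ lives in a clopen set $U\sub V\sm\{a,b,c\}$ such that $a\acc c$ in $C-U$ or $c\acc b$ in $C-U$.
\end{lem}

\begin{proof}
Suppose not. For each $n$ with $a,b,c\in S_n$, let $U_n$ be the vertex set of the component of $G-S_n$ in which $\omega$ lives. By assumption there are clopen sets $A_n\ni a$ and $B_n\ni b$, neither containing~$c$, such that no edge of $C-U_n$ leaves~$A_n$ and none enters~$B_n$.

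Start from the partition of $V$ that defines~$G_n$. Keep the class~$U_n$, and split each of the other classes along $A_n$ and~$B_n$. This gives a partition of $V$ into finitely many clopen sets. After contracting these, every vertex has the same in- and out-degree in~$C$. So $e$ lies on a directed cycle $C_n$ of the contracted graph with $E(C_n)\sub C$.

If $C_n$ avoids~$U_n$, it stays in~$A_n$. Otherwise its vertices from $a$ up to, but not including, $U_n$ lie in~$A_n$, and its vertices after $U_n$ up to $b$ lie in~$B_n$. In both cases $C_n$ avoids~$c$. Any limit of the sets $E(C_n)$ is therefore a circulation inside $C$ that contains $e$ and has no edge at~$c$. This contradicts the minimality of~$C$.
\end{proof}

We would like to turn the relation $\acc$ into directed paths. Consider the following property of a clopen set~$W$:
\begin{equation}\tag{$\star$}\label{star}
\begin{minipage}[c]{0.85\textwidth}\em
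Whenever $D\in\DF$, $F\sub E$ is finite, and $x\acc y$ in $D[W]$, there is some $D'\in\DF(D,F)$ such that $D'[W]$ contains a directed path from $x$ to~$y$.
\end{minipage}
\end{equation}
The path in~\eqref{star} may use edges of~$F$. Call a clopen set \emph{tame} if all its clopen subsets satisfy~\eqref{star}.

\begin{lem}\label{lem:union}
If every end that lives in a clopen set $W$ also lives in some tame set, then $W$ is tame.
\end{lem}

\begin{proof}
Every finite set $W$ satisfies~\eqref{star} with $D'=D$: the vertices reachable from $x$ in $D[W]$ form a clopen set that no edge of $D[W]$ leaves, so this set contains~$y$. Thus finite sets are tame.

By compactness, a set $W$ as in the lemma is covered by finitely many tame sets and one finite set. It therefore suffices to show that if disjoint clopen sets $W_1$ and $W_2$ satisfy~\eqref{star}, then so does $W:=W_1\cup W_2$.

Let $D,F,x,y$ be given. We may assume that $F\supseteq\delta(W_1)\cup\delta(W_2)$. Let $Y$ be the finite set consisting of $x$, $y$ and the endvertices of the edges between $W_1$ and~$W_2$. Define a digraph on $Y$ by putting an arc from $u$ to $v$ in two cases: if one of the edges between $W_1$ and $W_2$ is directed from $u$ to~$v$, or if $u$ and $v$ lie in the same $W_i$ and $u\acc v$ in $D[W_i]$. Let $Y'$ be the set of vertices reachable from $x$ in this digraph.

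Suppose that $y\notin Y'$. For $u\in Y'\cap W_i$ and $v\in(Y\sm Y')\cap W_i$, choose a clopen set $X_{uv}\sub W_i$ that contains $u$ but not~$v$ and is left by no edge of $D[W_i]$. Put
\[
X:=\bigcup_{i=1,2}\ \bigcup_{u\in Y'\cap W_i}\ \bigcap_{v\in(Y\sm Y')\cap W_i}X_{uv},
\]
where an empty intersection is read as~$W_i$. Then $X$ is clopen and $X\cap Y=Y'$. No edge of $D[W_1]$ or $D[W_2]$ leaves~$X$. By the definition of~$Y'$, no edge between $W_1$ and $W_2$ does either. This contradicts $x\acc y$ in $D[W]$.

So our digraph contains a path from $x$ to~$y$. Treat its arcs of the second kind one at a time. For each, use~\eqref{star} for $W_i$ to change the orientation so that the arc is realised by a directed path, and add the edges of that path to~$F$. By~\eqref{eq:invariant}, the relations defining the remaining arcs still hold. In the end we have a directed walk, and hence a directed path, from $x$ to $y$ inside~$W$.
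\end{proof}

\section{The proof of Theorems~\ref{thm:flows} and~\ref{thm:transfer}}

We first deduce Theorem~\ref{thm:flows} from Theorem~\ref{thm:transfer}. Equivalent orientations have the same number of edges in each direction of every finite cut, so (i) follows from Proposition~\ref{prop:finite}.

For~(ii), recall that finite $2$-, $4$- and $6$-edge-connected graphs have nowhere-zero $r$-flows for $r=6$, $4$ and~$3$, respectively \cite{Seymour,Jaeger,LTWZ}. Orient $G_n$ so that such a flow takes values in $\{1,\dots,r-1\}$. Then neither direction of a cut has more than $r-1$ times as many edges as the other, so every cut of $G_n$ is $\frac1r$-balanced. As in Proposition~\ref{prop:finite}, we obtain an orientation of $G$ whose finite cuts are $\frac1r$-balanced, and Theorem~\ref{thm:transfer} applies to it.

To prove Theorem~\ref{thm:transfer}, let $\DF$ be the equivalence class of the given orientation. Our main task is to show that
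\begin{equation}\label{eq:tame}
\textit{$V$ is tame.}
\end{equation}

Let $\Omega'$ be the set of ends that live in no tame set. This set is closed. If it is empty, then \eqref{eq:tame} follows from Lemma~\ref{lem:union}. Suppose it is not. As a non-empty countable compact Hausdorff space, $\Omega'$ has an isolated point~$\omega$. Choose a clopen set $W_0$ such that $\omega$ is the only end of $\Omega'$ living in~$W_0$. We shall show that every clopen set $W\sub W_0$ satisfies~\eqref{star}. Then $W_0$ is tame, contradicting $\omega\in\Omega'$. By Lemma~\ref{lem:union},
\begin{equation}\label{eq:away}
\textit{$W\sm U$ is tame for every clopen set $U$ in which $\omega$ lives.}
\end{equation}

Let $D,F,x,y$ be as in~\eqref{star}. We may assume that $F\supseteq\delta(W)$. Let $X$ be the set of all $v\in W$ for which there is some $D'\in\DF(D,F)$ such that $D'[W]$ contains a directed path from $x$ to~$v$. We have $x\in X$, and must show that $y\in X$.

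Consider an edge $e$ between some $a\in X$ and some $b\in W\sm X$. Choose $D'\in\DF(D,F)$ and a directed path $P$ from $x$ to $a$ in $D'[W]$. Since $b\notin X$, the edge $e$ is directed from $b$ to $a$ in~$D'$. We claim that
\begin{equation}\label{eq:boundary}
\textit{$e$ lies in $F$ or is forced by~$F$.}
\end{equation}

If not, Lemma~\ref{lem:forced}(ii) gives a circulation $C\sub E\sm F$ of $D'$ that is minimal subject to containing~$e$. As $C$ avoids $\delta(W)$, the set $C\cap E(G[W])$ is a circulation too. Hence $C\sub E(G[W])$. Let $c$ be the first vertex of $P$ that is incident with an edge of~$C$; this exists, because $a$ is such a vertex. The segment $xPc$ has no edge in~$C$. Let $U$ be given by Lemma~\ref{lem:once} for $c$ and~$\omega$. There are two cases.

In the first case, $c\acc b$ in $C-U$, and hence in $D'[W\sm U]$. By~\eqref{eq:away}, some orientation in $\DF(D',F\cup E(P))$ has a directed path from $c$ to $b$ inside~$W$. In this orientation $xPc$ is still directed, so $b\in X$, a contradiction.

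In the second case, $a\acc c$ in $C-U$. Let $D''$ be obtained from $D'$ by reversing~$C$. Then $D''\in\DF(D,F)$. In~$D''$, the path $xPc$ is still directed, $e$ is directed from $a$ to~$b$, and $c\acc a$ in $D''[W\sm U]$. By~\eqref{eq:away}, some orientation in $\DF(D'',F\cup E(xPc)\cup\{e\})$ has a directed path from $c$ to $a$ inside~$W$. Together with $xPc$ and~$e$, this path shows that $b\in X$. This contradiction proves~\eqref{eq:boundary}.

By~\eqref{eq:boundary} and Lemma~\ref{lem:forced}(i), there are only finitely many edges between $X$ and $W\sm X$. So $X$ is clopen. Also by~\eqref{eq:boundary}, each of these edges has the same direction throughout $\DF(D,F)$, and we saw that this direction is into~$X$. Thus no edge of $D[W]$ leaves~$X$. Since $x\acc y$ in $D[W]$, we have $y\in X$. This completes the proof of~\eqref{eq:tame}.

We now construct the desired orientation. Enumerate the countably many pairs $(S,e)$ in which $S\sub V$ is finite and $e$ is an edge of $G-S$. Let $D_0\in\DF$ be arbitrary and $F_0:=\emptyset$. Given $D_{n-1}$ and a finite set~$F_{n-1}$, let $(S,e)$ be the $n$th pair, with $e$ directed from $b$ to $a$ in~$D_{n-1}$. Put $F':=F_{n-1}\cup\delta(S)\cup\{e\}$. If $a\acc b$ in $D_{n-1}[V\sm S]$, use~\eqref{eq:tame} to choose $D_n\in\DF(D_{n-1},F')$ with a directed path from $a$ to $b$ that avoids~$S$. Let $F_n$ consist of $F'$ and the edges of this path. Otherwise put $D_n:=D_{n-1}$ and $F_n:=F'$.

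Every edge lies in some~$F_n$, and its direction does not change after that. So the $D_n$ converge to an orientation~$D$. Every finite cut lies in some~$F_n$, so $D\in\DF$. By~\eqref{eq:invariant} and the construction,
\begin{equation}\label{eq:final}
\begin{minipage}[c]{0.85\textwidth}\em
if $S$ is finite, an edge of $G-S$ is directed from $b$ to $a$ in~$D$, and $a\acc b$ in $D[V\sm S]$, then $D[V\sm S]$ contains a directed path from $a$ to~$b$.
\end{minipage}
\end{equation}

Suppose that $\delta(X)$ is an infinite cut and that only finitely many edges leave $X$ in~$D$. Let $S$ be the set of their endvertices. By Lemma~\ref{lem:forced}(i) and local finiteness, there is an edge $e\in\delta(X)$ in $G-S$ that is not forced by~$\delta(S)$. It is directed from some $b\notin X$ to some $a\in X$.

We have $a\acc b$ in $D[V\sm S]$. Indeed, if a clopen set $Y$ contained $a$ but not~$b$ and were left by no edge of $D[V\sm S]$, then $Y\sm S$ would show that $e$ is forced by~$\delta(S)$. So by~\eqref{eq:final} there is a directed path from $a$ to $b$ avoiding~$S$. One of its edges leaves~$X$, contrary to the choice of~$S$. The same argument applies to $V\sm X$, so every infinite cut has infinitely many edges in each direction.\qed

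\section{The proof of Theorem~\ref{thm:counter}}

We may assume that $\ell\ge2$. Put $L:=2\ell-1$. Let $H$ be a finite $\ell$-connected simple graph containing vertices $s_1,\dots,s_\ell,t,c$ at pairwise distance at least~$L$. The $\ell$th power of a long path will do. We call $s_1,\dots,s_\ell,t$ the \emph{gates} of~$H$, and $c$ its \emph{centre}.

Our graph is made of disjoint copies of~$H$, its \emph{pieces}, arranged as the nodes of a rooted tree. For every piece $P$ and every path $Q$ of length $L$ in~$P$, the piece $P$ has two children, $P_Q^0$ and~$P_Q^1$. They are attached as follows.
\begin{itemize}
\item For each of the two children, its vertices $s_1,\dots,s_\ell$ are inserted as subdividing vertices into the $1$st, $3$rd, \dots, $L$th edge of~$Q$, one into each.
\item The vertex $t$ of $P_Q^1$ is joined to the centre of $P$ by an \emph{extra edge}.
\end{itemize}
Each edge of $P$ receives finitely many subdividing vertices, which we place in any order. Write $\hat P$ for the resulting subdivision of~$P$, and $\hat Q$ for that of a path $Q\sub P$. Let $G$ be the union of all the graphs $\hat P$ and all the extra edges. This is a simple graph of bounded degree, whose vertex set is the disjoint union of the sets~$V(P)$.

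To see that $G$ is $\ell$-connected, let $S$ be a set of fewer than $\ell$ vertices. Any two vertices of a piece $P$ are joined by $\ell$ internally disjoint paths in~$\hat P$. So $V(P)\sm S$ is non-empty and lies in one component of $G-S$. If $P'$ is a child of~$P$, its vertices $s_1,\dots,s_\ell$ lie on $\ell$ disjoint edges of~$P$. So there are $\ell$ disjoint $V(P')$--$V(P)$ paths, one of which avoids~$S$. Hence $G-S$ is connected.

Let $Z(P)$ be the set of vertices of $P$ and of all its descendants. For a child $P_Q^i$ of~$P$, the construction gives that
\begin{equation}\label{eq:cut}
\begin{minipage}[c]{0.85\textwidth}\em
the cut $\delta(Z(P_Q^i))$ consists of the $2\ell$ edges of $\hat Q$ at the vertices $s_1,\dots,s_\ell$ of~$P_Q^i$, together with one extra edge if $i=1$.
\end{minipage}
\end{equation}
Since every piece has at least two children, there are pieces $P_1,P_2,\dots$ whose sets $Z(P_j)$ are pairwise disjoint. Both parts of the theorem rest on the following fact:
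\begin{equation}\label{eq:long}
\begin{minipage}[c]{0.85\textwidth}\em
Every path $R$ from the centre of a piece $P$ to a vertex outside $Z(P)$ contains $\hat Q$ for some path $Q$ of length $L$ in $P$ or in a descendant of~$P$.
\end{minipage}
\end{equation}

To prove~\eqref{eq:long}, let $R'$ be the longest initial segment of $R$ inside $Z(P)$. By~\eqref{eq:cut}, it ends at a gate of~$P$. It does not consist of extra edges only, since such a path from the centre of $P$ would end at a gate of a child of~$P$. So $R'$ contains an edge of $\hat P^*$ for some piece~$P^*$, which is $P$ or a descendant of~$P$. Choose $P^*$ as deep in the tree as possible, and let $M$ be a maximal non-trivial subpath of $R'$ in~$\hat P^*$.

Let $z$ be an endvertex of~$M$. If $z$ is an endvertex of~$R'$, then $P^*=P$, and $z$ is a gate or the centre of~$P^*$. Otherwise $R'$ continues at $z$ with an edge not in~$\hat P^*$. Then $z$ is not a subdividing vertex of~$\hat P^*$, since that edge would belong to the subdivision of a child of~$P^*$. So $z$ is a vertex of $P^*$ incident with an edge outside~$\hat P^*$, and again it is a gate or the centre of~$P^*$. The two endvertices of $M$ thus have distance at least $L$ in~$P^*$. Hence $M$ is the subdivision of a path in $P^*$ of length at least~$L$, which proves~\eqref{eq:long}.

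For a proof of~(i), consider an orientation of $G$ whose finite cuts are balanced modulo~$q$. No directed path contains any~$\hat Q$. For if one did, then of the $2\ell$ edges of $\hat Q$ in $\delta(Z(P_Q^1))$, where $P$ is the piece containing~$Q$, exactly $\ell$ would point in each direction. By~\eqref{eq:cut}, the numbers of edges in the two directions of this cut would differ by exactly~$1$.

Let $X_j$ be the set of vertices reachable by a directed path from the centre of~$P_j$. By~\eqref{eq:long} we have $X_j\sub Z(P_j)$, so these sets are disjoint. No edge leaves any~$X_j$, and in particular there are no edges between different sets~$X_j$. As $G$ is connected, some edge enters each~$X_j$. Hence the cut $\delta(\bigcup_jX_j)$ is infinite, and all its edges are directed towards $\bigcup_jX_j$.

For a proof of~(ii), let $T_1,T_2,T_3$ be spanning trees of~$G$. Choose $j$ so that $Z(P_j)$ contains neither $r$ nor a neighbour of~$r$. Let $R$ be the path in $T_1$ from the centre of $P_j$ to~$r$. By~\eqref{eq:long}, it contains $\hat Q$ for a path $Q$ of length $L$ in some piece $P$ with $Z(P)\sub Z(P_j)$. Put $Z:=Z(P_Q^0)$, and let $v$ be the first vertex of $R$ in~$Z$. Then $v$ is not adjacent to~$r$. By~\eqref{eq:cut}, the path $vRr$, which is the $v$--$r$ path in~$T_1$, contains all but one of the edges of~$\delta(Z)$. The $v$--$r$ paths in $T_2$ and $T_3$ must each use an edge of $\delta(Z)$. So either one of them shares an edge with $vRr$, or they share the remaining edge with each other.\qed\end{document}
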